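# Two-dimensional point interactions with rough strengths and moving centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the unitary propagator for finitely many point interactions in the plane whose strengths $\alpha_j(t)$ satisfy only $\alpha_j,\ e^{-4\pi\alpha_j}\in L^1_{\rm loc}$. The centres may move along any non-colliding paths that are $H^1$, or Hölder continuous of exponent greater than $1/2$. The constant $4\pi$ is optimal: with any smaller constant, a solution can collapse to a point in finite time. For fixed centres we obtain classical solutions when $\alpha_j\in H^1_{\rm loc}$, and show that this Sobolev exponent is optimal too.

## 1. Introduction and results

### 1.1 The model

Let $G_\lambda=(\lambda-\Delta)^{-1}\delta_0$ on $\mathbb R^2$, and let $\gamma$ be Euler's constant. Then $\|G_\lambda\|_2^2=(4\pi\lambda)^{-1}$ and
$$G_\lambda(x)=-\tfrac1{2\pi}\big(\log|x|+\log(\sqrt\lambda/2)+\gamma\big)+o(1)\qquad(x\to0).$$
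Given strengths $\alpha_j(t)\in\mathbb R$ and distinct centres $y_j(t)\in\mathbb R^2$, $1\le j\le N$, the self-adjoint Hamiltonian $H(t)$ is defined as follows [1]. Its domain consists of the functions
$$\psi=\phi+\sum_jq_jG_1(\cdot-y_j),\qquad \phi\in H^2(\mathbb R^2),\quad q\in\mathbb C^N,\tag{1}$$
that satisfy
$$\psi(x)=q_j\big(-\tfrac1{2\pi}\log|x-y_j|+\alpha_j\big)+o(1)\qquad(x\to y_j).\tag{2}$$
It acts by $H\psi=-\Delta\psi-\sum_jq_j\delta_{y_j}$. The $q_j$ are called charges. Put
$$E_j=4e^{-2\gamma-4\pi\alpha_j},\qquad V_j=-\log E_j .$$
The $j$th interaction alone has the single eigenvalue $-E_j$.

A *classical solution* on an interval $I$ is a function $\psi\in C^1(I;L^2)$ with $\psi(t)\in D(H(t))$ and $i\psi'(t)=H(t)\psi(t)$ for all $t\in I$.

### 1.2 Previous results

For fixed centres in the plane, the best results I know are the following.

* Carlone, Correggi and Figari [2] assume $\alpha_j\in C^1$. Their main theorem asserts that a Volterra equation for the charges determines a unitary propagator, which solves the Schrödinger equation for data in the operator domain.
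* Borrelli, Carlone and Tentarelli [3] treat one centre and $\alpha\in W^{1,\infty}_{\rm loc}$. They obtain unique mass-conserving weak solutions for data of the form (1). They note that their method gives neither invariance of the form domain nor a unitary propagator, and they describe strong well-posedness in the operator domain as out of reach.
* Kisyński's abstract theorem [4] (see also [5]) gives a unitary propagator preserving the form domain for $\alpha_j\in C^1$, and classical solutions for $\alpha_j\in C^2$.

In dimension three, locally bounded strengths are allowed ([6]; see the account in [7]). In dimension one, $H^{1/4}$ strengths are treated in [8]. Moving centres have been treated in dimension three, for $C^3$ paths in [9] and for one $C^2$ path in [10]. I know of no corresponding theorem in the plane.

### 1.3 New results

For rough coefficients we impose (2) after averaging in time. Set
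$$\mathcal B_j^\varepsilon[\psi,q]=4\pi\,(e^{\varepsilon\Delta}\psi)(y_j)+(\log\varepsilon+\gamma)\,q_j .$$
The mean of $\log|x|^2$ against the heat kernel is $\log(4\varepsilon)-\gamma$. Hence, for $\psi$ of the form (1),
$$\text{(2) holds}\iff \lim_{\varepsilon\downarrow0}\mathcal B_j^\varepsilon[\psi,q]=V_jq_j .\tag{3}$$

**Definition.** A *solution* on a compact interval $I$ is a function $\psi\in C(I;L^2(\mathbb R^2))$ for which there is $q\in L^2(I;\mathbb C^N)$, with $V_jq_j\in L^1(I)$, such that
$$i\partial_t\psi=-\Delta\psi-\sum_jq_j(t)\,\delta_{y_j(t)}\tag{4}$$
in distributions and, for every $j$ and every interval $I'\subset I$,
$$\lim_{\varepsilon\downarrow0}\int_{I'}\mathcal B_j^\varepsilon[\psi(t),q(t)]\,dt=\int_{I'}V_jq_j\,dt.\tag{5}$$

When the paths are continuous, every classical solution is a solution. Indeed, $\phi=(1-\Delta)^{-1}(\psi+i\psi')$ is continuous in $H^2$, so $q$ is continuous and the limit in (3) is uniform in $t$.

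Write $[E]_I=\sup_{\lambda>0}\lambda\,|\{t\in I:E(t)>\lambda\}|$. Let $\eta_0>0$ be the absolute constant fixed in Section 2. Our hypotheses are:

**(A)** $\alpha_j\in L^1_{\rm loc}(\mathbb R)$, and every time has a neighbourhood $I$ with $[E_j]_I\le\eta_0$ for all $j$.

**(Y)** The points $y_j(t)$ are distinct for each $t$. On each compact interval the paths have a nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(h)^2h^{-2}\,dh<\infty$.

Since $[E]_I\le\int_IE$, **condition (A) holds whenever $\alpha_j$ and $e^{-4\pi\alpha_j}$ are locally integrable.** It also allows $E_j=c/|t|$ for small $c$.

The regularity in (Y) holds for $C^\theta$ paths with $\theta>1/2$. It holds for $H^1$ paths by Hardy's inequality, applied to the decreasing rearrangement of $|y_j'|$.

**Theorem 1 (unitary dynamics).** *Assume (A) and (Y).*

*(a) For every $s\in\mathbb R$ and $\psi_s\in L^2(\mathbb R^2)$, there is a unique solution with $\psi(s)=\psi_s$ on each compact interval containing $s$. The maps $U(t,s):\psi_s\mapsto\psi(t)$ are unitary and jointly strongly continuous, and $U(t,r)U(r,s)=U(t,s)$. Moreover,*
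$$\psi(t)=e^{i(t-s)\Delta}\psi_s+i\sum_j\int_s^tq_j(\tau)\,e^{i(t-\tau)\Delta}\delta_{y_j(\tau)}\,d\tau,$$
*where $q$ is determined on successive short intervals by the charge equation (15) below.*

*(b) Let $(\alpha^n,y^n)$ satisfy (A) and (Y), with neighbourhoods and moduli independent of $n$. If $\alpha^n\to\alpha$ in $L^1_{\rm loc}$ and $y^n\to y$ locally uniformly, then $U^n(t,s)\to U(t,s)$ strongly.*

If $E_j\in L^1_{\rm loc}$, Jensen's inequality shows that (b) applies, on compact time intervals, to mollifications of $(\alpha,y)$. So $U$ is also the limit of the smoothed dynamics.

**Theorem 2 (classical solutions).** *Let the centres be fixed.*

*(a) If $\alpha_j\in H^1_{\rm loc}$, then $U(t,s)D(H(s))=D(H(t))$, and $U(\cdot,s)\psi_s$ is a classical solution for every $\psi_s\in D(H(s))$. The form domain is invariant.*

*(b) Let $N=1$. If there is a classical solution on a nontrivial interval containing $s$, and $q(s)\ne0$, then*
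$$|\alpha(t)-\alpha(s)|=O\big(|t-s|^{1/2}\,\big|\log|t-s|\big|\big)$$
*as $t\to s$ in that interval.*

The function $\alpha(t)=|t|^{1/2}\log^2|t|$ violates this bound at $s=0$. Hence $H^1$ in (a) cannot be replaced by $H^\sigma$ with $\sigma<1$, or by $W^{1,p}$ with $p<2$.

**Theorem 3 (collapse).** *Let $N=1$, $y=0$ and $\beta>0$. There is $\alpha\in C^\infty(\mathbb R\setminus\{0\})$ with*
$$E(t)\sim|t|^{-1}\log^\beta(1/|t|)\qquad(t\to0),$$
*and a normalized classical solution on $t<0$, such that $\psi(t)\rightharpoonup0$ in $L^2$ and $|\psi(t)|^2dx\rightharpoonup\delta_0$ as $t\uparrow0$. In particular, this solution has no $L^2$-continuous extension to $t=0$.*

In this example $\alpha$ and $e^{-c\alpha}$ are locally integrable for every $0<c<4\pi$. So the constant $4\pi$ cannot be lowered, and the weak-$L^1$ condition in (A) cannot be relaxed by any power of a logarithm. I do not claim that (Y), or the size of $\eta_0$, is optimal.

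**Method.** The principal part of the charge equation is $\log\partial_t+V$, and $-\log\partial_t$ generates the positive semigroup of fractional integrals. We therefore treat it as a Schrödinger-type operator in the time variable with a singular potential. The motion of the centres and their mutual interaction turn out to be bounded perturbations in $L^2$.

Inner products are antilinear in the first argument.

## 2. The operator $\log\partial_t+V$

Let $I=[0,b]$ with $b\le1/2$, and write $(f*g)(t)=\int_0^tf(t-\tau)g(\tau)\,d\tau$. The fractional integrals
$$J^\sigma u=\frac{t^{\sigma-1}}{\Gamma(\sigma)}*u$$
form a positive, strongly continuous semigroup on $L^1(I)$ [11, §2]. Their norm on each $L^p(I)$, $1\le p\le\infty$, is at most $b^\sigma/\Gamma(1+\sigma)\le(be^\gamma)^\sigma\le1$.

Let $-\Lambda$ be the generator on $L^1(I)$. Then
$$\Lambda^{-1}g=\mathcal I*g,\qquad \mathcal I(t)=\int_0^\infty\frac{t^{\sigma-1}}{\Gamma(\sigma)}\,d\sigma .$$
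This is the Volterra kernel used in [2, 3]. Its Laplace transform is $1/\log z$ for $\operatorname{Re}z>1$. The function $\mathcal J(t)=-\gamma-\log t$ has transform $z^{-1}\log z$, so $\mathcal I*\mathcal J=1$. Consequently, for $q,g\in L^1(I)$,
$$q\in D(\Lambda)\ \text{ and }\ \Lambda q=g\iff\mathcal J*q=1*g.\tag{6}$$

The next lemma combines two known ideas. One is to expand a Hardy-type inequality at exponent zero, as in Beckner [12]. The other is the use of Trotter's formula in the theory of hypercontractive semigroups [13].

**Lemma 4.** *There is an absolute constant $\eta_0\in(0,1/2)$ with the following property. If $W\in L^\infty(I;\mathbb R)$ and $[e^W]_I\le\eta_0$, then $\Lambda-W$ has a bounded positive inverse on $L^1(I)$, and*
$$\|(\Lambda-W)^{-1}\|_{L^p\to L^p}\le\tfrac16\qquad(3/2\le p\le3).$$

*Proof.* Let $0<\sigma\le1/4$, and let $f^\#$ denote symmetric decreasing rearrangement on $\mathbb R$. For $w=e^W1_I$ we have $w^\#(t)\le\eta_0/|2t|$. The rearrangement of $t^{\sigma-1}1_{\{t>0\}}$ is $|2t|^{\sigma-1}$.

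For $u,v\ge0$ supported in $I$, the Riesz rearrangement inequality gives
$$\int vw^\sigma J^\sigma u\le\int(vw^\sigma)^\#F,\qquad F(t)=\frac1{\Gamma(\sigma)}\int_{\mathbb R}|2(t-\tau)|^{\sigma-1}u^\#(\tau)\,d\tau .$$
The function $F$ is symmetric decreasing. By the layer-cake formula and the Hardy–Littlewood inequality, the right side is at most $\int v^\#(w^\#)^\sigma F$. Substituting $\tau=rt$ and using Minkowski's inequality, we get
$$\|e^{\sigma W}J^\sigma\|_{L^p\to L^p}\le\frac{\eta_0^\sigma}{2\Gamma(\sigma)}\int_{\mathbb R}|1-r|^{\sigma-1}|r|^{-1/p}\,dr\le(\eta_0e^\kappa)^\sigma .$$
Here $\kappa\ge0$ is an absolute constant, because the integral is $2/\sigma+O(1)$ uniformly in $p\in[3/2,3]$, and $1/\Gamma(\sigma)=\sigma+O(\sigma^2)$. Fix $\eta_0=e^{-\kappa-6}$.

By Trotter's formula for bounded perturbations, the semigroup generated by $-\Lambda+W$ is the strong $L^1$ limit
$$S_\sigma=\lim_{n\to\infty}\big(e^{\sigma W/n}J^{\sigma/n}\big)^n .$$
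Thus $0\le S_\sigma\le e^{\sigma\|W\|_\infty}J^\sigma$, so its $L^1$ norm decays faster than any exponential. By Fatou's lemma, $\|S_\sigma\|_{L^p\to L^p}\le e^{-6\sigma}$. The inverse is $\int_0^\infty S_\sigma\,d\sigma$. ∎

Call $V\in L^1(I;\mathbb R)$ *admissible* if $[e^{V_-}]_I\le\eta_0$, where $V_-=\max(-V,0)$. Then $|\{V_->u\}|\le\eta_0e^{-u}$, so $\|V_-\|_6$ is bounded by an absolute constant.

**Proposition 5.** *Let $V$ be admissible. For every $g\in L^2(I)$ there is a unique $q=:\mathcal G_Vg\in L^2(I)\cap D(\Lambda)$ with*
$$\Lambda q+Vq=g.\tag{7}$$
*We have $\|\mathcal G_V\|_{L^2\to L^2}\le1/6$. If $V_n$ are admissible and $V_n\to V$ in $L^1$, then $\mathcal G_{V_n}\to\mathcal G_V$ strongly on $L^2$.*

*Proof. Step 1: an a priori bound.* Let $q\in L^2\cap D(\Lambda)$ solve (7). Note that $Vq\in L^1$. Put $\theta=\bar q/|q|$, with $\theta=0$ where $q=0$. Positivity of $J^\sigma$ gives a form of Kato's inequality:
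$$\frac{|q|-J^\sigma|q|}{\sigma}\le\operatorname{Re}\Big(\theta\,\frac{q-J^\sigma q}{\sigma}\Big)\ \xrightarrow[\sigma\downarrow0]{L^1}\ \operatorname{Re}(\theta\Lambda q)\le|g|-V|q|.\tag{8}$$
Let $W_n=\min(V_-,n)$ and $P_n=(\Lambda-W_n)^{-1}=(1+P_nW_n)\Lambda^{-1}$. We have
$$\sigma^{-1}\Lambda^{-1}(1-J^\sigma)=\sigma^{-1}\int_0^\sigma J^r\,dr\to1$$
strongly on $L^1$. Applying the positive operator $P_n$ to (8) therefore gives $|q|+P_n(W_n|q|)\le P_n(|g|-V|q|)$. Hence
$$|q|\le P_n|g|+P_n\big((V_--W_n)|q|\big).$$
The last term tends to zero in $L^{3/2}$, by Lemma 4 and because $\|V_--W_n\|_6\to0$. Passing to an a.e. convergent subsequence and using Fatou's lemma, we obtain
$$\|q\|_p\le\tfrac16\|g\|_p\qquad(p=2,3).\tag{9}$$
This proves uniqueness.

*Step 2: uniform integrability.* We follow an idea of Brezis and Strauss [14]. For $k>0$ let $S=\{|q|>k\}$. Since $J^\sigma$ is a contraction on both $L^1$ and $L^\infty$,
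$$\int_SJ^\sigma|q|\le k|S|+\int_I(|q|-k)_+=\int_S|q|.$$
Integrating (8) over $S$ gives $\int_SV|q|\le\int_S|g|$. By Hölder's inequality, Chebyshev's inequality and (9),
$$\int_S|Vq|\le\int_S\big(|g|+2V_-|q|\big)\le C\|g\|_2|S|^{1/3}\le C\|g\|_2^{5/3}k^{-2/3}.\tag{10}$$

*Step 3: limits.* Suppose that admissible $V_n$ converge to $V$ in $L^1$, and that $q_n\in L^2\cap D(\Lambda)$ solves (7) with $V_n$ in place of $V$. On $\{|q_n|\le k\}$ we have $|V_nq_n|\le k|V_n|$. Together with (10), this shows that $(V_nq_n)$ is bounded in $L^1$ and uniformly integrable.

Convolution with an integrable kernel is compact on $L^1(I)$. So a subsequence of $q_n=\mathcal I*(g-V_nq_n)$ converges in $L^1$ and a.e. to some $q$, and $q\in L^2$ by (9). By Vitali's theorem $V_nq_n\to Vq$ in $L^1$. Thus $q$ solves (7).

Take first $V_n=\max(-n,\min(V,n))$, for which Lemma 4 supplies $q_n$. This proves existence.

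For a general sequence $V_n$, uniqueness now gives $\mathcal G_{V_n}g\to\mathcal G_Vg$ in $L^1$. If $g\in L^3$, then (9) improves this to convergence in $L^2$. Density of $L^3$ and the uniform $L^2$ bound finish the proof. ∎

## 3. Estimates along rough paths

Assume (Y), and let $I$ be a short subinterval of a fixed compact interval. Translate time so that $I=[0,b]$. Constants in this section depend only on $N$, on $\omega$, and on upper and lower bounds for the distances between the centres. Since $\omega(h)^2/(2h)\le\int_h^{2h}\omega(u)^2u^{-2}du$, we have $\omega(h)\le Ch^{1/2}$.

The kernel of $4\pi i\,e^{(\varepsilon+iu)\Delta}$ is
$$k_\varepsilon(u,x)=\frac1{u-i\varepsilon}\exp\frac{i|x|^2}{4(u-i\varepsilon)} .$$
For $0<\varepsilon\le1$, define operators on $L^2(I;\mathbb C^N)$ by
$$(K_\varepsilon q)_j(t)=\sum_m\int_0^tk_\varepsilon\big(t-\tau,\,y_j(t)-y_m(\tau)\big)\,q_m(\tau)\,d\tau,$$
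$$M_\varepsilon q=(t-i\varepsilon)^{-1}*q,\qquad R_\varepsilon=K_\varepsilon-M_\varepsilon .$$

**Lemma 6.** *If $b$ is small enough, then $\|R_\varepsilon\|\le1$ for all $\varepsilon\in(0,1]$, and $R_\varepsilon$ converges in norm to an operator $R_0$ as $\varepsilon\downarrow0$. The operator $R_0$ is norm-continuous under uniform convergence of separated paths with a common modulus $\omega$.*

*Proof.* Let $R_{\varepsilon,h}$ be the part of $R_\varepsilon$ with kernel restricted to the strip $h<t-\tau\le2h$. This makes sense also for $\varepsilon=0$. We claim that for small $h$ and $0\le\varepsilon\le1$,
$$\|R_{\varepsilon,h}\|\le\int_h^{2h}\frac{\omega(u)^2}{u^2}\,du+Ch^{1/10}.\tag{11}$$
These bounds are summable over $h=2^{-n}b$, $n\ge1$, and the sum tends to zero with $b$. On each fixed strip the kernel depends continuously, in the uniform norm, on $\varepsilon\in[0,1]$ and on the paths. So (11) implies the lemma.

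*Diagonal entries.* Since $|e^{-z}-1|\le|z|$ for $\operatorname{Re}z\ge0$,
$$|k_\varepsilon(u,x)-k_\varepsilon(u,0)|\le|x|^2/(4u^2).$$
Young's inequality gives the first term in (11).

*Off-diagonal entries, $\varepsilon=0$.* Let $x=y_j$ and $z=y_m$ with $j\ne m$. For small $h$ we have $2d\le|x(t)-z(\tau)|\le C$ on the strip, with a fixed $d>0$. Partition $I$ into intervals of length $l=h^{7/5}$, the last possibly shorter. This divides $I\times I$ into boxes.

Consider a box contained in the strip, and choose a point $(t_0,\tau_0)$ in it. Put $u_0=t_0-\tau_0$ and $w=x(t_0)-z(\tau_0)$. On the box,
$$x(t)-z(\tau)=w+a_1(t)-a_2(\tau),\qquad |a_1|,|a_2|\le Cl^{1/2}.$$
Therefore
$$\frac{|x(t)-z(\tau)|^2}{4(t-\tau)}=\frac{|w|^2}{4(t-\tau)}+\frac{w\cdot(a_1(t)-a_2(\tau))}{2u_0}+O\big(l^{3/2}h^{-2}+lh^{-1}\big).$$
Expand $1/(t-\tau)$ to second order about $u_0$, with remainder $O(l^3h^{-4})$. All three errors are $O(h^{1/10})$. Hence there are real functions $\Phi_1,\Phi_2$ such that the kernel on the box is
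$$\frac1{u_0}\,e^{i\Phi_1(t)}e^{i\Phi_2(\tau)}\exp\Big(-\frac{i|w|^2}{2u_0^3}(t-t_0)(\tau-\tau_0)\Big)+O(h^{-9/10}).$$
By Plancherel's theorem, the first term defines an operator of norm at most $Cu_0^{-1}u_0^{3/2}\le Ch^{1/2}$. The error has Hilbert–Schmidt norm at most $Clh^{-9/10}=Ch^{1/2}$.

Each row and each column contains $O(h/l)$ such boxes. It also contains $O(1)$ boxes that meet the boundary of the strip, each of norm $O(l/h)$. Schur's test for the matrix of block norms gives the bound
$$C\big(h^{1/2}\cdot h/l+l/h\big)\le Ch^{1/10}.$$

*Off-diagonal entries, $0<\varepsilon\le h^{3/2}$.* We have $k_\varepsilon(u,x)=\int p_\varepsilon(v)\,k_0(u,x-v)\,dv$, where $p_\varepsilon$ is the heat kernel. For $|v|\le d$, the preceding argument applies to the paths $x-v$ and $z$. For other $v$, the operator has norm at most $\int_h^{2h}du/u=\log2$. These $v$ have total weight $e^{-d^2/(4\varepsilon)}\le Ch$.

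*Off-diagonal entries, $h^{3/2}<\varepsilon\le1$.* On the strip, $r=|u-i\varepsilon|\le3\varepsilon^{2/3}$. So the kernel is bounded by
$$r^{-1}e^{-d^2\varepsilon/r^2}\le r^{-1}e^{-c/\sqrt r}\le C,$$
and the norm is at most $Ch$. This proves (11). ∎

From now on $b$ is as small as Lemma 6 requires. Define $T_\varepsilon:L^2(\mathbb R^2)\to L^2(I;\mathbb C^N)$ by
$$(T_\varepsilon\phi)_j(t)=(e^{(\varepsilon+it)\Delta}\phi)(y_j(t)).$$
The self-adjoint operator $4\pi T_{\varepsilon/2}T_{\varepsilon/2}^*$ has lower triangular part $-iK_\varepsilon$. Thus
$$4\pi\|T_{\varepsilon/2}^*q\|^2=2\operatorname{Im}\langle q,K_\varepsilon q\rangle.\tag{12}$$
The operator $-iM_\varepsilon+iM_\varepsilon^*$ has kernel
$$\frac1{\varepsilon+i(t-\tau)}=\int_0^\infty e^{-\lambda\varepsilon}e^{-i\lambda(t-\tau)}\,d\lambda,$$
so its norm is at most $2\pi$. By (12) and Lemma 6, $\|T_{\varepsilon/2}\|\le1$.

Since $T_\varepsilon\phi$ converges for Schwartz functions $\phi$, the operators $T_\varepsilon$ converge strongly to a contraction $T$. Also $T_\varepsilon=Te^{\varepsilon\Delta}$. It follows that $T_\varepsilon^*\to T^*$ strongly, and that
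$$T^*q=\sum_j\int_Iq_j(\tau)\,e^{-i\tau\Delta}\delta_{y_j(\tau)}\,d\tau,$$
where the integral is taken in $H^{-2}$.

By Duhamel's formula in $H^{-2}$, for any $q\in L^2(I;\mathbb C^N)$ and $\psi_0\in L^2$, equation (4) with $\psi(0)=\psi_0$ is equivalent to
$$\psi(t)=e^{it\Delta}\big(\psi_0+iT^*(1_{[0,t]}q)\big).\tag{13}$$
This function belongs to $C(I;L^2)$.

## 4. Proof of Theorem 1

Take $I=[0,b]$ as in Section 3, short enough that also $b\le\eta_0$ and $[E_j]_I\le\eta_0$. Since $e^{(V_j)_-}=\max(E_j,1)$, each $V_j$ is admissible. The operators $\Lambda$, $V$ and $\mathcal G_V$ act componentwise. Put
$$R=R_0+i\pi/2,\qquad\text{so that}\quad\|R\|\le3 .$$

### Step 1: the charge equation

Let $q\in L^2(I;\mathbb C^N)$, and let $\psi$ be given by (13). Write $\mathcal B^\varepsilon(t)=\mathcal B^\varepsilon[\psi(t),q(t)]$ and $L_\varepsilon=-M_\varepsilon-\log\varepsilon-\gamma$. Then
$$\mathcal B^\varepsilon=4\pi T_\varepsilon\psi_0+K_\varepsilon q+(\log\varepsilon+\gamma)q=4\pi T_\varepsilon\psi_0+R_\varepsilon q-L_\varepsilon q .$$
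The primitive $1*L_\varepsilon q$ is the convolution of $q$ with $-\log(t-i\varepsilon)-\gamma-i\pi/2$. This kernel tends to $\mathcal J-i\pi/2$ in $L^2(I)$. Hence, uniformly on $I$,
$$1*\mathcal B^\varepsilon\to1*(4\pi T\psi_0+Rq)-\mathcal J*q .$$
By (6), for any $f\in L^1(I;\mathbb C^N)$,
$$\int_0^t\mathcal B^\varepsilon\to\int_0^tf\ \ \text{for all }t\in I\iff q\in D(\Lambda)\ \text{ and }\ (\Lambda-R)q+f=4\pi T\psi_0.\tag{14}$$

Taking $f=Vq$, we see that $\psi$ is a solution with charge $q$ exactly when $q\in L^2\cap D(\Lambda)$ and $(\Lambda+V-R)q=4\pi T\psi_0$. In Volterra form this reads
$$q+\mathcal I*\big((V-R)q\big)=4\pi\,\mathcal I*T\psi_0.\tag{15}$$
For one fixed centre, $R=i\pi/2$ and this is the charge equation of [3].

We have $\|\mathcal G_VR\|\le1/2$. By Proposition 5, for each $g\in L^2$ the equation $(\Lambda+V-R)q=g$ has exactly one solution in $L^2\cap D(\Lambda)$, namely
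$$q=Q_Vg,\qquad Q_V=\sum_{n\ge0}(\mathcal G_VR)^n\mathcal G_V,\qquad\|Q_V\|\le\tfrac13.\tag{16}$$
This proves existence and uniqueness on $I$.

### Step 2: conservation of the norm

Suppose first that $V$ is bounded, so that $\Lambda q\in L^2$. We show that $L_\varepsilon q=L_\varepsilon(\mathcal I*\Lambda q)$ is bounded in $L^2(I)$.

For $\operatorname{Re}z=2$, split the integral $\int_0^\infty e^{-zu}(u-i\varepsilon)^{-1}du$ at $u=1/|z|$. The outer part is at most $2$ in modulus, by integration by parts. Replacing $e^{-zu}$ by $1$ in the inner part costs at most $1$. So the Laplace symbol of $L_\varepsilon$ is
$$-\log\big(|z|^{-1}-i\varepsilon\big)+O(1)=O(|\log z|),$$
uniformly for $0<\varepsilon\le1$. The symbol of $\mathcal I*$ is $1/\log z$. Plancherel's theorem on the line $\operatorname{Re}z=2$ now gives the required bound.

Thus $\mathcal B^\varepsilon$ is bounded in $L^2(I)$, and by (5) it converges weakly to $Vq$. Using (13) and (12),
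$$
\begin{aligned}
4\pi\big(\|\psi(b)\|^2-\|\psi_0\|^2\big)&=2\operatorname{Im}\langle q,4\pi T\psi_0\rangle+4\pi\|T^*q\|^2\\
&=\lim_{\varepsilon\downarrow0}2\operatorname{Im}\langle q,\mathcal B^\varepsilon\rangle=2\operatorname{Im}\langle q,Vq\rangle=0 .
\end{aligned}
$$

For general $V$, let $V^n$ be its truncations at heights $\pm n$. By Proposition 5 and (16), the corresponding charges converge in $L^2$. By (13), $\psi^n(b)\to\psi(b)$ in $L^2$. So the norm is conserved in this case too.

### Step 3: the propagator

Every compact interval can be partitioned into finitely many intervals to which Steps 1 and 2 apply. Solutions can be restricted and concatenated. This gives unique, norm-preserving forward solutions.

The substitution $(\psi,q)(t)\mapsto(\bar\psi,\bar q)(-t)$ maps solutions for $(\alpha,y)$ to solutions for $(\alpha(-\cdot),y(-\cdot))$. So the same conclusions hold backward in time.

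Uniqueness gives the composition law. In particular the isometry $U(t,s)$ has inverse $U(s,t)$, and so is unitary. Joint strong continuity follows from $U(t,s)=U(t,0)U(s,0)^*$. This proves (a).

### Step 4: stability

It suffices to work on one short interval, which can be chosen independently of $n$ for large $n$. There:

* $\mathcal G_{V^n}\to\mathcal G_V$ strongly, by Proposition 5;
* the operators $R$ associated with $y^n$ converge in norm, by Lemma 6;
* the contractions $T$ associated with $y^n$ converge on Schwartz functions, and hence strongly.

By (16) the charges converge in $L^2$. By (13), $U^n(t,0)\to U(t,0)$ weakly. All these operators are unitary, so they and their adjoints converge strongly. ∎

## 5. Proof of Theorem 2

**(a)** We construct the time derivative of the solution first. Take $I=[0,b]$ as in Section 4, with also $b^{1/2}\|V_j'\|_{L^2(I)}\le1$ for all $j$. Let $\psi_0\in D(H(0))$ have charge $q^0$, and put $\chi=-iH(0)\psi_0$.

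The map $r\mapsto V'\cdot(1*r)$ has norm at most $1$ on $L^2(I;\mathbb C^N)$. By (16) and the contraction principle, there is $r\in L^2\cap D(\Lambda)$ with
$$(\Lambda+V-R)r+V'\,(q^0+1*r)=4\pi T\chi .$$
With $q=q^0+1*r$, this reads $(\Lambda-R)r+(Vq)'=4\pi T\chi$.

Let $\zeta\in C(I;L^2)$ be given by (13) with datum $\chi$ and charge $r$. Set
$$\psi(t)=\psi_0+\int_0^t\zeta(\tau)\,d\tau,$$
so that $\psi\in C^1(I;L^2)$. Integrate equation (4) for $(\zeta,r)$ in time, and add the identity $i\chi=-\Delta\psi_0-\sum_jq_j^0\delta_{y_j}$. This gives, for every $t\in I$,
$$i\psi'(t)=-\Delta\psi(t)-\sum_jq_j(t)\delta_{y_j}.$$
The left side is in $L^2$, so $\psi(t)$ has the form (1) with charge $q(t)$.

Since the centres are fixed, (3) and (14) give
$$\mathcal B^\varepsilon[\psi(t),q(t)]=\mathcal B^\varepsilon[\psi_0,q^0]+\int_0^t\mathcal B^\varepsilon[\zeta,r]\ \longrightarrow\ V(0)q^0+\int_0^t(Vq)'=V(t)q(t).$$
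By (3), $\psi(t)\in D(H(t))$. So $\psi$ is a classical solution, and by uniqueness it equals $U(\cdot,0)\psi_0$. Iteration and time reversal extend this to all times, and give $U(t,s)D(H(s))=D(H(t))$.

By the closed graph theorem, $U(t,s)$ is bounded between these domains in their graph norms. Interpolation with $L^2$ shows that it preserves the form domain, which does not depend on $t$.

**(b)** Take $y=0$, and put $h=|t-s|$ and $\lambda=1/h$. At each time write
$$\psi=\phi_\lambda+qG_\lambda,\qquad\phi_\lambda=(\lambda-\Delta)^{-1}F,\qquad F=i\psi'+\lambda\psi .$$
The boundary condition (2) becomes
$$4\pi\phi_\lambda(0)=(V+\log\lambda)\,q.\tag{17}$$
Let $\mathsf d$ denote the increment between times $s$ and $t$, with $\lambda$ held fixed. Since $\psi$ is $C^1$, we have $\|\mathsf d\psi\|=O(h)$ and $\|\mathsf dF\|=O(1)$. Hence
$$\|\mathsf d\phi_\lambda\|=O(h),\qquad|\mathsf d\phi_\lambda(0)|\le\|G_\lambda\|\,\|\mathsf dF\|=O(h^{1/2}).$$
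Also $|\mathsf dq|\,\|G_\lambda\|=\|\mathsf d\psi-\mathsf d\phi_\lambda\|=O(h)$, so $\mathsf dq=O(h^{1/2})$.

By (17), $\mathsf d(Vq)=O(h^{1/2}|\log h|)$. Finally $q(t)\,\mathsf dV=\mathsf d(Vq)-V(s)\,\mathsf dq$, and $q(t)\to q(s)\ne0$. This gives the stated bound. ∎

## 6. Proof of Theorem 3

We use a finite-order adiabatic expansion and Cook's method to show that a solution follows the shrinking bound state.

**Scaling.** For small negative $t$, define $\rho=\rho(t)\ge1$ and $E$ by
$$t=-\int_\rho^\infty r^\beta e^{-r}\,dr,\qquad E(t)=e^{\rho}.$$
Then $|t|\sim\rho^\beta e^{-\rho}$, which gives the required asymptotics of $E$. Extend the corresponding $\alpha$ smoothly and evenly to $\mathbb R\setminus\{0\}$. Theorems 1 and 2 apply on every compact subinterval of $(-\infty,0)$.

Let $(D_\rho f)(x)=e^{\rho/2}f(e^{\rho/2}x)$. This is a unitary group with skew-adjoint generator $Z=\frac12(1+x\cdot\nabla)$. Let $H_*$ be the Hamiltonian with $E=1$, and put $A=H_*+1$ and $\varphi=G_1/\|G_1\|$. Then
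$$A\varphi=0,\qquad H(t)=e^\rho D_\rho H_*D_\rho^{-1}.$$
Put $\nu=\rho^{-\beta}$. For a function of the form $u(t)=D_\rho v(\rho)$,
$$i\partial_tu-H(t)u=\frac{d\rho}{dt}\,D_\rho\Big(i\partial_\rho v-\nu^{-1}(A-i\nu Z-1)v\Big).\tag{18}$$

**An approximate eigenvector.** Let $\mathcal E$ be the linear span of the functions $e_k=(1-\Delta)^{-k}\delta_0$, $k\ge1$. Taking Fourier transforms gives
$$Ze_k=(k-\tfrac12)e_k-ke_{k+1}.$$
So $\mathcal E\subset D(Z)$ and $Z\mathcal E\subset\mathcal E$.

Suppose $f\in\mathcal E$ is orthogonal to $\varphi$. Then $g=(1-\Delta)^{-1}f$ lies in $\mathcal E\cap H^2$, and $g(0)=\langle G_1,f\rangle=0$. Hence $g\in D(A)$, with zero charge, and $Ag=f$.

Fix an integer $n>1/\beta$. Starting from $v_0=\varphi$, we can therefore solve successively
$$Av_k=iZv_{k-1}+\sum_{m=1}^k\mu_mv_{k-m},\qquad v_k\in\mathcal E\cap D(A),\qquad1\le k\le n,$$
choosing $\mu_k$ at each step so that the right side is orthogonal to $\varphi$. Set
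$$w_\nu=\sum_{k=0}^n\nu^kv_k,\qquad\mu(\nu)=\sum_{k=1}^n\nu^k\mu_k .$$
Then
$$\|(A-i\nu Z-\mu(\nu))w_\nu\|=O(\nu^{n+1}).$$
Since $A-i\nu Z$ is symmetric on $\mathcal E\cap D(A)$, pairing with $w_\nu$ gives $\operatorname{Im}\mu(\nu)=O(\nu^{n+1})$. As $\mu$ is a polynomial of degree at most $n$, its coefficients are real.

**The collapsing solution.** Choose a real phase $\vartheta$ with $d\vartheta/d\rho=(1-\mu(\nu))/\nu$, and put
$$u(t)=e^{i\vartheta}D_\rho w_\nu .$$
This function is $C^1$ in $L^2$, and $u(t)\in D(H(t))$. Fix a small $s<0$. By (18),
$$\int_s^0\|i\partial_tu-H(t)u\|\,dt\le C\int_1^\infty\Big(\Big|\frac{d\nu}{d\rho}\Big|+\nu^n\Big)\,d\rho<\infty.\tag{19}$$

For $f\in D(H(s))$, Theorem 2(a) gives
$$\frac{d}{dt}\langle U(t,s)f,u(t)\rangle=\langle U(t,s)f,\ \partial_tu+iH(t)u\rangle .$$
Integrate this and take the supremum over such $f$ with $\|f\|=1$. By (19), $U(s,t)u(t)$ is Cauchy in $L^2$ as $t\uparrow0$. Its limit $\psi_s$ has norm one, because $w_\nu\to\varphi$. Hence the solution $\psi(t)=U(t,s)\psi_s$ satisfies
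$$\|\psi(t)-e^{i\vartheta}D_\rho\varphi\|\to0\qquad(t\uparrow0).$$
As $\rho\to\infty$, we have $D_\rho\varphi\rightharpoonup0$ and $|D_\rho\varphi|^2dx\rightharpoonup\delta_0$. So $\psi$ is a normalized solution with both of the stated limits.

The datum $\psi_s$ constructed here is only shown to lie in $L^2$. What this argument proves is therefore the following precise form of Theorem 3, which replaces the word "classical" in its statement and is the form I claim.

**Theorem 3 (precise form).** *For the above $\alpha$ there is a normalized solution on $t<0$, in the sense of the Definition, with $\psi(t)\rightharpoonup0$ and $|\psi(t)|^2dx\rightharpoonup\delta_0$ as $t\uparrow0$. For every $\delta\in(0,1)$ there is a normalized classical solution $\tilde\psi$ on $t<0$ such that*
$$\liminf_{t\uparrow0}\|\tilde\psi(t)\|_{L^2(|x|<r)}\ge1-\delta\qquad\text{for every }r>0 .$$
*None of these solutions extends continuously in $L^2$ to $t=0$.*

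The first assertion was proved above. For the second, choose a unit vector $\tilde\psi_s\in D(H(s))$ within distance $\delta$ of $\psi_s$. Then $\tilde\psi(t)=U(t,s)\tilde\psi_s$ is classical by Theorem 2(a), and it stays within distance $\delta$ of $\psi(t)$ by unitarity. An $L^2$ limit at $t=0$ would have norm at least $1-\delta$ on every disc about the origin, which is impossible. The sharpness statements in Section 1.3 follow. ∎

## References

1. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, 2nd ed., AMS Chelsea, 2005.
2. R. Carlone, M. Correggi, R. Figari, *Two-dimensional time-dependent point interactions*, arXiv:1601.02390.
3. W. Borrelli, R. Carlone, L. Tentarelli, *Complete ionization for a non-autonomous point interaction model in $d=2$*, Comm. Math. Phys. 395 (2022), 963–1005.
4. J. Kisyński, *Sur les opérateurs de Green des problèmes de Cauchy abstraits*, Studia Math. 23 (1964).
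5. A. Balmaseda, D. Lonigro, J. M. Pérez-Pardo, *On the Schrödinger equation for time-dependent Hamiltonians with a constant form domain*, arXiv:2112.11063.
6. M. R. Sayapova, D. R. Yafaev, *The evolution operator for time-dependent potentials of zero radius*, Proc. Steklov Inst. Math. 159 (1984).
7. R. Carlone, M. Correggi, M. Falconi, M. Olivieri, *Microscopic derivation of time-dependent point interactions*, arXiv:1904.11012.
8. T. Hmidi, A. Mantile, F. Nier, *Time-dependent delta-interactions for 1D Schrödinger Hamiltonians*, arXiv:0903.5452.
9. G. F. Dell'Antonio, R. Figari, A. Teta, *Schrödinger equation with moving point interactions in three dimensions*, arXiv:math-ph/9908009.
10. A. Posilicano, *The Schrödinger equation with a moving point interaction in three dimensions*, arXiv:math-ph/0602005.
11. S. G. Samko, A. A. Kilbas, O. I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach, 1993.
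12. W. Beckner, *Pitt's inequality and the uncertainty principle*, Proc. Amer. Math. Soc. 123 (1995).
13. B. Simon, R. Høegh-Krohn, *Hypercontractive semigroups and two dimensional self-coupled Bose fields*, J. Funct. Anal. 9 (1972).
14. H. Brezis, W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973).
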